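\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{ex}{Example}
\newcommand{\val}{\operatorname{val}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Horn's problem for indecomposable embeddings}

\bigskip
\parbox{12cm}{\footnotesize{\bf Abstract:}
The Horn inequalities decide which triples of partitions are the types of a finite
abelian $p$-group, a subgroup and the quotient. We ask for an indecomposable embedding.
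Suppose that one of the partitions has distinct entries. We show that the triple,
stretched by a suitable factor, is the type of an indecomposable embedding if and only if
all Horn inequalities are strict. Every factor larger than the dimension $D$ of the hive
polytope will do, this bound is optimal, and the embeddings come in $D$-parameter families.
For arbitrary partitions, a socle tableau which forces indecomposability exists after
stretching if and only if the partitions are the spectra of an irreducible triple of
Hermitian matrices. The results hold over every discrete valuation ring. We also prove the
conjecture of Kosakowska and Schmidmeier on tableau switching.}

\medskip
\parbox{12cm}{\footnotesize{\bf MSC 2020:} 05E10, 15A42, 16G20, 20K27, 47A15}

\medskip
\parbox{12cm}{\footnotesize{\bf Key words:} subgroup embedding; Birkhoff problem;
socle tableau; hive; Horn inequality}
\end{center}

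\section{Introduction}

\subsection{Algebra.}
Let $\Lambda$ be a discrete valuation ring with prime element $p$ and residue field $k$.
An embedding $(A\subset B)$ of finite length $\Lambda$-modules has \emph{type}
$\tau=(\alpha,\beta,\gamma)$ if these partitions describe $A$, $B$ and $B/A$. By the
Green-Klein Theorem \cite{klein,macd}, the type $\tau$ occurs exactly if the
Littlewood-Richardson (LR) coefficient $c(\tau)=c^\beta_{\alpha,\gamma}$ is nonzero.
Kosakowska and Schmidmeier have given a version of this theorem for socle tableaux
\cite{ks}. By work of Klyachko and of Knutson and Tao \cite{kly,kt}, the same condition
is expressed by the Horn inequalities, and it characterizes the spectra of Hermitian
matrices $H_\alpha+H_\gamma=H_\beta$.

Birkhoff's problem \cite{birk} is about the \emph{indecomposable} embeddings. They have
been classified for ambient modules of exponent at most $p^6$ \cite{rw,rs,schlegel}, and
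beyond this exponent the problem is wild. In the wild range, Ringel and Schmidmeier
study the lengths of $A$ and $B$ and the number of cyclic summands of $B$ for
indecomposable embeddings \cite{rs-triangle}. In this paper we ask for the whole type,
with no bound on the exponent: \emph{which types occur for indecomposable embeddings?}

We write $N\tau$ for the type with all parts multiplied by $N$. Then $c(N\tau)$ is a
polynomial in $N$, whose degree we call $D=D(\tau)$. Let $n$ be the number of parts of
$\beta$, and fill up $\alpha$ and $\gamma$ with zeros to $n$ entries. A Hermitian triple
is \emph{irreducible} if its matrices have no common invariant subspace other than $0$
and $\mathbb C^n$. We call a tableau \emph{irreducible} if every embedding with this
tableau is indecomposable. We will see that this does not depend on $\Lambda$.

\begin{thm}\label{thm-tableau}
For a type $\tau$ with $c(\tau)\neq0$ the following are equivalent.
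\begin{itemize}
\item[(a)] There is an irreducible Hermitian triple $H_\alpha+H_\gamma=H_\beta$ with
spectra $\alpha,\gamma,\beta$.
\item[(b)] For some $N\geq1$ there is an irreducible socle tableau of shape $N\tau$.
\item[(c)] For every $N>D$ there is an irreducible socle tableau of shape $N\tau$ which
is realized by a family of pairwise nonisomorphic embeddings indexed by $(k^*)^D$.
\end{itemize}
The same holds for LR-tableaux.
\end{thm}

\begin{thm}\label{thm-horn}
Suppose in addition that one of $\alpha,\beta,\gamma$ has $n$ distinct entries. Then
{\rm(a)--(c)} are equivalent to each of the following.
\begin{itemize}
\item[(d)] For some $N\geq1$ there is an indecomposable embedding of type $N\tau$.
\item[(e)] All Horn inequalities for $\tau$ are strict.
\end{itemize}
\end{thm}

The hypothesis holds, for example, whenever the cyclic summands of $B$ have pairwise
different lengths. We always have $D\leq\binom{n-1}2$, so the factor depends only on the
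number of summands. For $D=0$ no stretching is needed. For every $D\geq1$ we give a type
satisfying (e) for which no $N\tau$ with $N\leq D$ is the type of an indecomposable
embedding. Birkhoff's family of type $(42,642,42)$ is the first case of (c), with
$n=3$, $D=1$ and $N=2$.

Thus indecomposable embeddings play the part of the irreducible solutions in the
Deligne-Simpson problem (compare \cite{cb}). The answer is not complete: we do not decide
the cases $N\leq D$ in general, and if all three partitions have repeated entries, then
(d) can hold although (a) fails.

\subsection{Combinatorics.}
We replace a tableau by a hive, using the function of Kamnitzer \cite{kam} and Speyer
\cite{speyer}. A direct sum of embeddings then becomes the overlay of honeycombs studied
by Knutson, Tao and Woodward \cite{ktw}, who relate overlays to the facets of the Horn
cone. To obtain families, we realize each hive explicitly, with one free unit for each
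entry, and find the combinations of these units which are isomorphism invariants.

We also settle the conjecture at the end of \cite{ks}.

\begin{thm}\label{thm-switch}
Tableau switching transforms the socle tableau of any embedding into the LR-tableau of
the dual embedding.
\end{thm}

\subsection{Contents of the sections.}
Section~\ref{sec-not} introduces lattices and hives and states the results we quote.
Section~\ref{sec-gk} contains the Green-Klein Theorem with parameters.
Theorems~\ref{thm-tableau} and~\ref{thm-horn} are proved in Section~\ref{sec-proof}.
In Section~\ref{sec-app} we show that the factor is optimal, treat repeated types, and
prove Theorem~\ref{thm-switch}.

\section{Notation and Examples}\label{sec-not}

\subsection{Types and tableaux}
A type of size $n$ is a triple of weakly decreasing $n$-tuples of nonnegative integers
with $\beta_n>0$ and $|\alpha|+|\gamma|=|\beta|$. It is \emph{feasible} if
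$c(\tau)\neq0$. A \emph{splitting} $\tau=\tau'\cup\tau''$ distributes the entries of
$\tau$ to two feasible types of positive sizes.

As in \cite{ks}, the parts of a partition are drawn as columns. The LR-tableau of
$X=(A\subset B)$ is the sequence of types of the modules $B/p^\ell A$, and the socle
tableau is the sequence of types of the modules $B/\soc^\ell A$. The socle tableau of $X$
and the LR-tableau of the dual embedding determine each other \cite[Theorem~4.1]{ks}.
Duality preserves indecomposability and exchanges $\alpha$ and $\gamma$. Hence it suffices
to prove Theorem~\ref{thm-tableau} for LR-tableaux.

\subsection{Lattices}
Let $K$ be the fraction field of $\Lambda$ and $V=K^n$. Choose a projective cover
$L_1=\Lambda^n\to B$, and let $L_2$ and $L_3$ be the preimages of $A$ and of $0$.
Isomorphisms lift to projective covers. So two embeddings are isomorphic if and only if
their triples of lattices $L_1\supset L_2\supset L_3$ are, and an embedding decomposes if
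and only if a nontrivial decomposition of $V$ splits all three lattices.

For $x\in\Z^3$ put
$$f_X(x)=\val\det\big(p^{x_1}L_1+p^{x_2}L_2+p^{x_3}L_3\big),$$
where the determinant is taken of any basis of the lattice. For $m,\ell\geq0$, the number
$f_X(m,\ell,0)$ is the length of $B/(p^mB+p^\ell A)$. These values determine $f_X$,
because we may replace $x_3$ by $\min_b x_b$, and adding $(1,1,1)$ to $x$ adds $n$ to
$f_X$. Thus $f_X$ is equivalent to the LR-tableau of $X$. Clearly
$f_{X\oplus Y}=f_X+f_Y$.

\subsection{Hives}
Let $\Delta_n=\{\nu\in\Z_{\geq0}^3:\nu_1+\nu_2+\nu_3=n\}$, and let $e_1,e_2,e_3$ be the
unit vectors. Indices $b\in\{1,2,3\}$ are read modulo $3$, with $b'=b+1$ and $b''=b+2$.

\begin{defin}
A \emph{hive} is a function $h:\Delta_n\to\R$ such that
\begin{equation}\label{eq-rhombus}
h(\kappa+2e_b)+h(\kappa+e_{b'}+e_{b''})\geq h(\kappa+e_b+e_{b'})+h(\kappa+e_b+e_{b''})
\end{equation}
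for all $\kappa\in\Delta_{n-2}$ and all $b$. The rhombus formed by these four points is
\emph{flat} if equality holds. The hive has type $\tau$ if, for $0\leq j\leq n$,
$$h(n-j,j,0)=\sum_{i>n-j}\gamma_i,\quad h(n-j,0,j)=\sum_{i>n-j}\beta_i,\quad
h(0,n-j,j)=|\gamma|+\sum_{i>n-j}\alpha_i.$$
The hives of type $\tau$ form a rational polytope $P(\tau)$, and $P(N\tau)=NP(\tau)$.
\end{defin}

Extended affinely over the unit triangles, a hive is a convex function. Its domains of
linearity, with their edges and vertices, form the \emph{subdivision} of $h$. We put
$$f_h(x)=\min_{\nu\in\Delta_n}\big(h(\nu)+\nu\cdot x\big)\qquad(x\in\R^3).$$
If $h$ is integral, then each $\nu$ attains this minimum for some $x\in\Z^3$, so $h$ is
determined by the values of $f_h$ on $\Z^3$.

The corner locus of $f_h$ in the plane $\R^3/\R(1,1,1)$ is the \emph{honeycomb} of $h$
\cite{kt}. It is dual to the subdivision, and its unbounded edges record the type. By
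Legendre duality, the functions $f_h$ are exactly the concave piecewise linear functions
whose gradients lie in $\Delta_n$ and include its three corners, and whose creases lie on
lines $x_b-x_{b'}=\text{const}$.

\subsection{Results from the literature}
Put $\lambda^1=\gamma$, $\lambda^2=\alpha$ and $\lambda^3=(-\beta_n,\dots,-\beta_1)$, and
write $\lambda(I)=\sum_{i\in I}\lambda_i$. A subset $I=\{i_1<\dots<i_r\}$ of
$\{1,\dots,n\}$ and a complete flag $F$ define the Schubert variety of all
$r$-dimensional subspaces $W$ with $\dim(W\cap F_{i_s})\geq s$ for all $s$. For $0<r<n$,
we call $(I_1,I_2,I_3)$ a \emph{Horn triple} if the product of the three Schubert classes
is the class of a point. The corresponding \emph{Horn inequality} is
$$\lambda^1(I_1)+\lambda^2(I_2)+\lambda^3(I_3)\leq0.$$

\smallskip
(F1) The polytope $P(\tau)$ has $c(\tau)$ integer points, and it has one as soon as it is
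nonempty \cite{kt}. For feasible $\tau$, the function $N\mapsto c(N\tau)$ is a polynomial
\cite{dw,rassart}. Its degree $D(\tau)$ is the dimension of $P(\tau)$.

\smallskip
(F2) Real decreasing tuples $\lambda^1,\lambda^2,\lambda^3$ of total sum zero are the
spectra of Hermitian matrices of sum zero if and only if they satisfy the Horn
inequalities. In this case $\sum_b\lambda^b(I_b)\leq0$ holds for every triple
$(I_1,I_2,I_3)$ whose Schubert varieties meet for all flags \cite{kly,belkale,fulton}.

\smallskip
(F3) Let $\tau$ be feasible. The Hermitian triples with spectra $\tau$, up to unitary
equivalence, are the points of an irreducible projective variety $M(\tau)$ of dimension
$D(\tau)$, the GIT quotient of a product of three flag varieties. The irreducible
triples correspond to the stable triples of flags, that is, those for which every proper
nonzero subspace, in position $(I_1,I_2,I_3)$, has $\sum_b\lambda^b(I_b)<0$. Forming
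direct sums is a morphism $M(\tau')\times M(\tau'')\to M(\tau)$ with finite fibres
\cite{kly,king}. If there is a stable triple, then
\begin{equation}\label{eq-dim}
D(\tau)=\tfrac12\Big(n^2+2-\sum m^2\Big),
\end{equation}
where $m$ runs over the multiplicities of the entries in each of $\alpha,\beta,\gamma$.

\begin{ex}
For $\tau=(21,321,21)$ we have $c(N\tau)=N+1$, so $P(\tau)$ is a segment. All Horn
inequalities are strict. But no embedding of type $\tau$ is indecomposable, since in
exponent $p^3$ the indecomposable embeddings have at most two cyclic summands
\cite{rw,rs}. The segment $P(2\tau)$ has one interior integer point. It belongs to
Birkhoff's family, which is pictured in \cite[Section~5.2]{ks}.
\end{ex}

\section{The Green-Klein Theorem with parameters}\label{sec-gk}

Throughout this section $h$ is an integral hive of type $\tau$. We consider families
$z=(z_\nu)_{\nu\in\Delta_n}$ in $K^*$ with $\val z_\nu=h(\nu)$.

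For three bases $u^1,u^2,u^3$ of $V$, let $[\nu]$ be the determinant of the first $\nu_1$
vectors of $u^1$, the first $\nu_2$ vectors of $u^2$ and the first $\nu_3$ vectors of
$u^3$. These are the coordinates of Fock and Goncharov \cite{fg}. Triples of lattices
have been obtained from generic or positive coordinates in \cite{gs,le}. We need all $z$
and all $\Lambda$, so we give a direct proof.

\subsection{Every choice of coordinates gives an embedding.}

\begin{prop}\label{prop-real}
For each $z$ there is an embedding $X(z)$ of type $\tau$ with $f_{X(z)}=f_h$, whose
lattices $L_b$ have bases $u^b$ with $[\nu]=z_\nu$ for all $\nu$. Moreover, every
determinant formed with $\nu_b$ vectors from $L_b$, for $b=1,2,3$, has valuation at least
$h(\nu)$.
\end{prop}

\begin{proof}
\emph{The bases.} Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $V$.
Put $u^1_1=z_{(n,0,0)}\varepsilon_1$ and $u^1_i=\varepsilon_i$ for $i>1$. Let $u^2_j$ be
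the multiple of $\varepsilon_{n+1-j}$ for which $[(n-j,j,0)]=z_{(n-j,j,0)}$. We choose
$u^3_m\in\langle\varepsilon_m,\dots,\varepsilon_n\rangle$ by induction on $m$. Up to a
known nonzero factor, $[(i,j,m)]$ is the minor of $(u^3_1,\dots,u^3_m)$ in the rows
$i+1,\dots,i+m$. It is an affine function of the entry of $u^3_m$ in row $i+m$, and the
coefficient is a nonzero multiple of $[(i,j+1,m-1)]$. So we can solve $[\nu]=z_\nu$ for
these entries one after the other. Let $L_b$ be the lattice spanned by $u^b$.

\smallskip
\emph{An estimate.} For $\mu\in\Delta_{n-1}$, let $\omega_\mu(v)$ be the determinant of
the first $\mu_b$ vectors of each $u^b$, followed by $v$. Then
$\omega_\mu(u^b_{\mu_b+1})=\pm z_{\mu+e_b}$. We claim that
\begin{equation}\label{eq-omega}
\val\omega_\mu(v)\geq h(\mu+e_b)\qquad\text{for }v\in L_b.
\end{equation}
Put $i=3$ if $b=1,2$ and $i=1$ if $b=3$, and let $j$ be the remaining index. We use
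induction on $\mu_i$. If $\mu_i=0$, then by the form of the bases $\omega_\mu$ vanishes
on all vectors of $u^b$ except $u^b_{\mu_b+1}$, and the claim holds. For the inductive
step write $\mu=\kappa+e_i$. The three-term Pl\"ucker relation reads
$$z_{\kappa+e_b+e_j}\,\omega_{\kappa+e_i}
=\pm z_{\kappa+e_i+e_j}\,\omega_{\kappa+e_b}\pm z_{\kappa+e_b+e_i}\,\omega_{\kappa+e_j}.$$
By induction and \eqref{eq-rhombus}, both terms on the right have valuation at least
$h(\kappa+e_b+e_i)+h(\kappa+e_b+e_j)$ on $L_b$. This proves \eqref{eq-omega}.

\smallskip
\emph{The function $f$.} Fix $x\in\Z^3$. Put $g(\nu)=h(\nu)+\nu\cdot x$, and let $\nu$ be
a point where $g$ is minimal. Let $M$ be the lattice spanned by the $n$ vectors
$p^{x_b}u^b_m$ with $m\leq\nu_b$. We show that $M$ contains each $p^{x_b}L_b$.

For each $b$ and $1\leq m\leq\nu_b$ put $\mu=\nu-me_b+(m-1)e_{b'}$, and consider the
linear form $\omega_\mu/(p^{x_b}z_{\mu+e_b})$. On the given basis of $M$, these $n$ forms
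have a block diagonal matrix. The blocks are triangular with diagonal entries $\pm1$, and
they are integral by \eqref{eq-omega}. Hence $M$ is the set of vectors on which all these
forms are integral. By \eqref{eq-omega}, it remains to check that
$$g(\mu+e_{b'})\geq g(\mu+e_b)\quad\text{and}\quad g(\mu+e_{b''})\geq g(\mu+e_b).$$
The first inequality holds because $g$ is convex on the ray from $\nu$ in direction
$e_{b'}-e_b$ and is minimal at $\nu$. In the second, the difference of the two sides is
nonnegative for $m=1$, where $\mu+e_b=\nu$. It weakly increases with $m$, by
\eqref{eq-rhombus} for $\kappa=\mu-e_b$.

Thus $M=\sum_bp^{x_b}L_b$, and $\val\det M=g(\nu)=f_h(x)$. Letting one coordinate of $x$
tend to infinity, we read off the elementary divisors of the three pairs of lattices from
the boundary of $h$. So $L_1\supset L_2\supset L_3$ is the triple of an embedding of type
$\tau$. For the last assertion, choose $x\in\Z^3$ such that the given $\nu$ minimizes
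$g$. Any $n$ vectors of $M$ have a determinant of valuation at least $f_h(x)$.
\end{proof}

Different integral hives give different LR-tableaux, and by (F1) the two sets have the
same size. So the equation $f_X=f_h$ is a bijection between the LR-tableaux of shape
$\tau$ and the integral hives of type $\tau$. We speak of \emph{the hive of an embedding}.

\subsection{Some of the coordinates are invariants.}

\begin{thm}\label{thm-param}
Suppose that $h$ lies in the relative interior of a face of $P(\tau)$ of dimension $d$.
Then there is a surjective map $z\mapsto\Phi(z)\in(k^*)^d$ such that
$X(z)\cong X(z')$ implies $\Phi(z)=\Phi(z')$. Its coordinates are Laurent monomials in
the residues $\bar z_\nu$ of the units $z_\nu p^{-h(\nu)}$.
\end{thm}

\begin{proof}
We first construct the monomials, then derive two congruences, and finally show that the
monomials are invariant.

\smallskip
\emph{The monomials.} Let $\mathcal D$ be the space of functions
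$\delta:\Delta_n\to\mathbb Q$ which vanish on the boundary and satisfy \eqref{eq-rhombus}
with equality on every flat rhombus of $h$. It has dimension $d$. Extend $\delta$ by zero
to all integer points of the plane of $\Delta_n$. With $d_b=e_{b'}-e_{b''}$ put
\begin{align*}
\partial\delta(\nu)&=\textstyle\sum_b\big(\delta(\nu+d_b)-\delta(\nu-d_b)\big),\\
R_b(\nu)&=\delta(\nu-d_{b'})+\delta(\nu-d_{b''})-\delta(\nu)-\delta(\nu+d_b).
\end{align*}
Here $R_b(\nu)$ is the difference of the two sides of \eqref{eq-rhombus} for $\delta$, on
the rhombus with short diagonal $\{\nu,\nu+d_b\}$. Since $d_1+d_2+d_3=0$, we have for
each $b$
\begin{equation}\label{eq-tele}
\partial\delta(\nu)=R_b(\nu-d_b)-R_b(\nu).
\end{equation}
If $\partial\delta=0$, then all $R_b$ vanish, so $\delta$ is affine and therefore zero.
Hence $\mathcal A=\partial\mathcal D\cap\Z^{\Delta_n}$ is a direct summand of
$\Z^{\Delta_n}$ of rank $d$. We define $\Phi(z)\in\Hom(\mathcal A,k^*)\cong(k^*)^d$ by
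$$\Phi(z)(\theta)=\prod_\nu\bar z_\nu^{\,\theta(\nu)}.$$
As $\mathcal A$ is a direct summand, $\Phi$ is onto.

Join $\nu$ and $\nu+d_b$ in $\Delta_n$ if they form the short diagonal of a rhombus which
is not flat for $h$, or if $\nu_b=0$. Call the resulting connected components, including
single points, the \emph{$b$-segments}. The unit step beyond either end of a $b$-segment
is the short diagonal of a flat rhombus, or it leaves $\Delta_n$. In the latter case
$\delta$ vanishes on all four vertices of the rhombus. In both cases $R_b=0$ there. So
\eqref{eq-tele} shows:
\begin{equation}\label{eq-seg}
\text{each $\theta\in\mathcal A$ has sum zero on each $b$-segment.}
\end{equation}
A point which is not a vertex of the subdivision is a $b$-segment by itself for some $b$.
Hence $\theta$ is supported on the vertices.

\smallskip
\emph{Two congruences.} Take two determinants made of vectors from $L_1,L_2,L_3$, with
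block sizes $\nu$ and $\nu'$, where $\nu_b=\nu'_b$. Sylvester's identity expresses their
product as the sum over all ways to exchange the $b$-block of the first determinant with
$\nu_b$ vectors of the second. One term exchanges the two $b$-blocks. Every other term is
a product of determinants with block sizes $\nu+y$ and $\nu'-y$, where $y_b<0$. By
Proposition~\ref{prop-real}, its valuation is at least $h(\nu+y)+h(\nu'-y)$. Consider the
following two cases.
\begin{itemize}
\item[(i)] $\nu=\nu'$ is a vertex of the subdivision.
\item[(ii)] $\{\nu,\nu'\}=\{\nu,\nu+d_b\}$ is the short diagonal of a rhombus which is not
flat.
\end{itemize}
In both cases the smallest face of the subdivision which contains $(\nu+\nu')/2$ contains
$\nu$ and $\nu'$, but not $\nu+y$. By convexity,
$h(\nu+y)+h(\nu'-y)>h(\nu)+h(\nu')$. So exchanging the $b$-blocks does not change the
product modulo $p^{h(\nu)+h(\nu')+1}$.

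\smallskip
\emph{Invariance.} Let $X(z)\cong X(z')$. We identify the two triples of lattices, so that
each $L_b$ has two bases $u^b$ and $u'^b$. This multiplies all $z'_\nu$ by the same unit,
which does not affect $\Phi$ since $\sum_\nu\theta(\nu)=0$. Let $t_b(\nu)\in k$ be the
residue of the quotient by $z_\nu$ of the determinant $[\nu]$ with $u^b$ replaced by
$u'^b$. Applying (i) twice, we get
$$\bar z'_\nu/\bar z_\nu=t_1(\nu)\,t_2(\nu)\,t_3(\nu)$$
at each vertex $\nu$. In particular the three factors are nonzero there. By (ii), and
because $t_b(\nu)=1$ for $\nu_b=0$, the function $t_b$ is constant on each $b$-segment.
Now \eqref{eq-seg} gives $\prod_\nu t_b(\nu)^{\theta(\nu)}=1$ for each $b$, the product
being taken over the vertices. Hence $\Phi(z)=\Phi(z')$.
\end{proof}

\begin{ex}
For Birkhoff's family, $\mathcal D$ is spanned by the indicator function of the point
$(1,1,1)$. The invariant is, up to inversion, the triple ratio
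$$\frac{\bar z_{210}\,\bar z_{021}\,\bar z_{102}}{\bar z_{120}\,\bar z_{012}\,\bar z_{201}}.$$
\end{ex}

\section{Tableaux, Hermitian triples and Horn inequalities}\label{sec-proof}

\subsection{Irreducible hives}
For a splitting $\tau=\tau'\cup\tau''$, define the \emph{overlay map}
$$o:P(\tau')\times P(\tau'')\to P(\tau)\quad\text{by}\quad f_{o(h',h'')}=f_{h'}+f_{h''}.$$
A hive is \emph{irreducible} if it is not in the image of any overlay map.

The value of $o(h',h'')$ at $\nu$ is the minimum of $h'(\nu')+h''(\nu'')$ over all real
points with $\nu'+\nu''=\nu$. So $o$ is continuous and piecewise linear. Its fibres are
finite, because a concave summand of $f_h$ is affine on each domain of linearity of $f_h$
and is determined, up to a constant, by its gradients there. Hence the image of $o$ is a
closed set of dimension $D(\tau')+D(\tau'')$.

\begin{lem}\label{lem-irr}
An LR-tableau is irreducible if and only if its hive is irreducible.
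\end{lem}

\begin{proof}
The hive of a direct sum is the overlay of the hives of the summands. Conversely, let
$h=o(h',h'')$ be integral. The honeycombs of $h'$ and $h''$ are contained in that of $h$,
which lies on lines $x_b-x_{b'}\in\Z$. So $h'$ and $h''$ are integral.
Proposition~\ref{prop-real} realizes them by embeddings, whose direct sum has hive $h$.
\end{proof}

\begin{lem}\label{lem-face}
If the image of an overlay map meets the relative interior of $P(\tau)$, then the map is
onto.
\end{lem}

\begin{proof}
Let $h=o(h',h'')$ and $g$ lie in the relative interior. They have the same flat rhombi,
hence the same subdivision. Therefore their honeycombs have the same combinatorial
structure, corresponding edges are parallel, and corresponding unbounded edges lie on the
same line. The regions of both honeycombs are indexed by the vertices $\nu$ of the
subdivision.

On the region $\nu$ of $h$, the functions $f_{h'}$ and $f_{h''}$ have gradients $\nu'$ and
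$\nu''$ with $\nu=\nu'+\nu''$. Across an edge, the jumps of $\nu'$ and $\nu''$ are
nonnegative multiples of the jump of $\nu$. Assign the same vectors to the regions of $g$.
The jumps are again normal to the edges and have the sign required for concavity. As the
plane is simply connected, we obtain the gradients of two concave piecewise linear
functions. Suitably normalized, they have the form $f_{g'}$ and $f_{g''}$, and their sum is
$f_g$. The unbounded edges show that $g'$ and $g''$ have types $\tau'$ and $\tau''$.
So the image contains the relative interior, and it is closed.
\end{proof}

\begin{prop}\label{prop-dim}
For a feasible type $\tau$ the following are equivalent.
\begin{enumerate}
\item There is an irreducible Hermitian triple with spectra $\tau$.
\item $D(\tau)>D(\tau')+D(\tau'')$ for every splitting $\tau=\tau'\cup\tau''$.
\item Some hive in $P(\tau)$ is irreducible.
\item Every hive in the relative interior of $P(\tau)$ is irreducible.
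\end{enumerate}
\end{prop}

\begin{proof}
By (F3), the reducible triples form a finite union of closed subsets of the irreducible
variety $M(\tau)$, of dimensions $D(\tau')+D(\tau'')$. So (1) and (2) are equivalent.
If (2) holds, then no overlay map is onto, and Lemma~\ref{lem-face} gives (4). Clearly
(4) implies (3). If (2) fails, then the image of some overlay map has full dimension.
It meets the relative interior, so the map is onto and (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tableau}]
Condition (c) implies (b). If (b) holds, then by Lemma~\ref{lem-irr} and
Proposition~\ref{prop-dim} there is an irreducible Hermitian triple with spectra $N\tau$.
Dividing by $N$ gives (a).

Assume (a), and let $E$ be the polynomial with $E(N)=c(N\tau)$. By Ehrhart-Macdonald
reciprocity \cite{macd-rec}, the relative interior of $NP(\tau)$ has $(-1)^DE(-N)$ integer
points. Since $E$ has at most $D$ roots, this number is nonzero for some $N_0\leq D+1$.
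By (F1), $P(\tau)$ contains an integer point. Adding it $N-N_0$ times, we obtain an
integer point $h$ in the relative interior of $P(N\tau)$ for every $N>D$.

By Proposition~\ref{prop-dim}, applied to $N\tau$, and by Lemma~\ref{lem-irr}, the tableau
of $h$ is irreducible. By Theorem~\ref{thm-param}, the embeddings $X(z)$ include a family
of pairwise nonisomorphic ones indexed by $(k^*)^D$.
\end{proof}

\subsection{Equality in a Horn inequality}
Bercovici, Dykema and Li derive the Horn inequalities for submodules from Schubert
calculus and study the case of equality \cite{bdl}, see also \cite{bl}. We follow their
idea of using a point of the Schubert intersection. A second point, from the dual
Schubert problem, provides a complement which splits the embedding itself.

\begin{prop}\label{prop-split}
Suppose that one of $\alpha,\beta,\gamma$ has distinct entries, and that some Horn
inequality for $\tau$ is an equality. Then every embedding of type $\tau$ is decomposable.
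\end{prop}

\begin{proof}
Let $(I_1,I_2,I_3)$ be the Horn triple and $r=|I_b|$. For each $b$ choose a basis
$(v^b_i)$ of $L_b$ such that $(p^{\lambda^b_i}v^b_i)$ is a basis of $L_{b'}$. Such triples
of bases form a nonempty set which is open for the $p$-adic topology, hence Zariski
dense. So we may assume that the three flags they define are in general position, and
likewise the three flags of the reversed bases.

A proper intersection of degree one is a $K$-rational point. Hence there is a subspace
$W\subset V$ of dimension $r$ whose Pl\"ucker vector $w$, in each basis $v^b$, has nonzero
coordinates $w_S$ only for $S\leq I_b$ in the componentwise order. The dual Schubert
problem has degree one as well. For the reversed bases, it yields a subspace $W'$ of
dimension $n-r$ whose Pl\"ucker vector $w'$ has nonzero coordinates only for
$S\geq I_b^c$.

Let $\val_b$ denote the valuation on the exterior powers of $V$ given by $L_b$. In the
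basis $v^b$ we have
$$\val_b(w)=\min_S\val w_S,\qquad\val_{b'}(w)=\min_S\big(\val w_S-\lambda^b(S)\big),$$
and similarly for $w'$. Therefore
\begin{equation}\label{eq-val}
\val_b(w)-\val_{b'}(w)\geq\lambda^b(I_b),\qquad
\val_b(w')-\val_{b'}(w')\leq\lambda^b(I_b^c).
\end{equation}
In each of these two systems, both sides have sum zero over $b$. So equality holds
throughout.

Now let $b$ be such that $\lambda^b$ has distinct entries, and normalize
$\val_b(w)=\val_b(w')=0$. If $w_S$ is a unit, then equality in \eqref{eq-val} gives
$\lambda^b(S)\leq\lambda^b(I_b)$, and so $S=I_b$. If $S$ attains the minimum for
$\val_{b'}(w')$, then $\val w'_S=\lambda^b(S)-\lambda^b(I_b^c)\leq0$, so $S=I_b^c$ and
$w'_S$ is a unit. It follows that $\val_b(w\wedge w')=0$.

By equality in \eqref{eq-val}, the number $\val_i(w\wedge w')-\val_i(w)-\val_i(w')$ is
the same for $i=1,2,3$, so it is zero. This means that
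$L_i=(L_i\cap W)\oplus(L_i\cap W')$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-horn}]
Condition (c) implies (d). Condition (d) implies (e) by Proposition~\ref{prop-split},
applied to $N\tau$, and (F2).

Suppose that (e) holds and (a) fails. By (F3), no triple of flags is stable. For fixed
$(I_1,I_2,I_3)$, the triples of flags whose Schubert varieties meet form a closed set.
The variety of all triples of flags is irreducible. So there is one triple
$(I_1,I_2,I_3)$ with $\sum_b\lambda^b(I_b)\geq0$ whose Schubert varieties meet for all
flags.

Choose $b$ such that $\lambda^b$ has distinct entries. Slightly increase its entries in
$I_b$ and decrease the others, keeping the sum. The new tuple is still decreasing, and by
(e) all Horn inequalities still hold. But now $\sum_b\lambda^b(I_b)>0$, which contradicts
(F2).
\end{proof}

\section{Applications and a Question}\label{sec-app}

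\subsection{The stretching factor is optimal.}

\begin{prop}
For $n\geq3$ let
$$\alpha=(2n-1,1,0,\dots,0),\quad\beta=(2n,2n-2,\dots,2),\quad\gamma=(2n-2,\dots,2,0).$$
Then $D=n-2$, and there is an indecomposable embedding of type $N\tau$ if and only if
$N>D$.
\end{prop}

\begin{proof}
The partitions $\beta$ and $\gamma$ interlace, so $c(N\tau)$ is the Kostka number of shape
$N\alpha$ and content $(2N,\dots,2N)$. It equals $\binom{N+n-2}{n-2}$, so $D=n-2$.
Consider a splitting. If it separates the two nonzero entries of $\alpha$, then both
degrees are zero by Pieri's rule. Otherwise one type has $\alpha''=0$ and degree zero. The
other has fewer than $n$ parts and again interlacing partitions, so its degree is at most
$n-3$. By Proposition~\ref{prop-dim}, condition (a) holds. Hence indecomposable embeddings
exist for $N>D$.

Conversely, let $(A\subset B)$ be indecomposable of type $N\tau$. Comparing $B$ with $B/A$
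shows that $(A\cap p^jB)/(A\cap p^{j+1}B)$ has length one for $0\leq j<2nN$. Let $a\in A$
have order $p^{N(2n-1)}$. The nonzero elements $p^ia$ have different heights in $B$, so
they miss exactly $N$ of the heights $0,\dots,2nN-1$.

Let $s$ be one of the $n-1$ numbers $2N,4N,\dots,2(n-1)N$. Let $C$ be a cyclic summand of
$B$ of length $s$, with socle generated by $y$. If $y\notin A+p^sB$, then some
homomorphism $B/(A+p^sB)\to\Lambda/(p^s)$ is nonzero on $y$. It restricts to an
isomorphism on $C$, and so $(0\subset C)$ is a direct summand of the embedding. This is
impossible.

Hence $A$ contains an element $a'\in y+p^sB$. It has height $s-1$, and
$pa'\in p^{s+1}B$. By the statement on lengths, every element of $A$ of height $s-1$ is
sent into $p^{s+1}B$ by $p$. So the elements $p^ia$ miss one of the heights $s-1$ and $s$.
These $n-1$ pairs of heights are disjoint, and therefore $N\geq n-1$.
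\end{proof}

\subsection{Repeated types}
The invariants $\Phi$ also yield indecomposable subgroups whose tableaux are reducible.
We use Galois descent, as Kac does for quivers \cite{kac}.

\begin{prop}
Let $k$ be finite, and let $\tau$ satisfy {\rm(a)} with $D\geq1$. For all $N>D$ and
$m\geq1$, the union of $m$ copies of $N\tau$ is the type of an indecomposable embedding.
\end{prop}

\begin{proof}
We may assume that $\Lambda$ is complete. Let $\Lambda'$ be its unramified extension of
degree $m$, with residue field $k'$ and Galois group $G$. Take an integral hive in the
relative interior of $P(N\tau)$. Choose $z$ over $\Lambda'$ such that one coordinate of
$\Phi(z)$ generates $k'^*$. The conjugates of $X=X(z)$ are the embeddings $X(gz)$ for
$g\in G$. They are indecomposable, and by Theorem~\ref{thm-param} they are pairwise
nonisomorphic.

Over $\Lambda$, the embedding $X$ has the required type, and
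$X\otimes_\Lambda\Lambda'\cong\bigoplus_gX(gz)$. If $Y$ is a nonzero summand of $X$ over
$\Lambda$, then $Y\otimes_\Lambda\Lambda'$ is isomorphic to all its conjugates. By the
Krull-Remak-Schmidt Theorem it contains every $X(gz)$ as a summand. Hence $Y=X$.
\end{proof}

\begin{ex}
For every prime $p$ there is an indecomposable subgroup embedding of type
$(4422,664422,4422)$. This type does not satisfy (a): formula \eqref{eq-dim} would give
$D=1$, whereas the splitting into two copies of Birkhoff's type gives $D\geq2$. So the
hypothesis in Theorem~\ref{thm-horn} cannot be omitted.
\end{ex}

\subsection{Tableau switching}
We recall the conjecture from \cite[Section~5.3]{ks}. Let $S$ be the tableau of shape
$\gamma$ with entries $i$ in row $i$. Let $T$ be the socle tableau with the order of its
entries reversed. The claim is that switching $S$ past $T$ produces the dual LR-tableau.
Related comparisons of switching with other bijections can be found in \cite{hk,akt}.

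In this subsection, subscripts of partitions denote the lengths of rows. Switching can be
carried out for one pair of horizontal strips at a time, and for such a pair it is the
Bender-Knuth involution \cite[Section~2]{bss}. Thus it replaces a chain
$\kappa\subset\rho\subset\nu$ by the chain $\kappa\subset\mu\subset\nu$ with
\begin{equation}\label{eq-bk}
\rho_r+\mu_r=\min(\kappa_{r-1},\nu_r)+\max(\kappa_r,\nu_{r+1}),\qquad\kappa_0=\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-switch}]
Put $A_j=\{y\in B:p^jy\in A\}$ and $G(\ell,j)=\type(A_j/\soc^\ell A)$. For large $\ell$,
the chain $G(\ell,\cdot)$ is $S$. For large $j$, the chain $G(\cdot,j)$ is the socle
tableau. The chain $G(0,\cdot)$ is the dual LR-tableau, since $A_j$ is the annihilator in
$B$ of $p^j$ times the dual of $B/A$. So it suffices to verify \eqref{eq-bk} for
$$\kappa=G(\ell+1,j),\quad\rho=G(\ell+1,j+1),\quad\mu=G(\ell,j),\quad\nu=G(\ell,j+1).$$
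The four steps between these partitions are horizontal strips, because they come from
semisimple submodules or quotients.

Let $H(j,m)=\len(A_j\cap\soc^mB)$. The $r$-th socle of $A_j/\soc^\ell A$ is the image of
$A_{\min(j,r)}\cap\soc^{r+\ell}B$. Hence
$$G(\ell,j)_r=H\big(\min(j,r),r+\ell\big)-H\big(\min(j,r-1),r-1+\ell\big).$$

For $r\leq j$ this gives $\rho_r=\kappa_r$ and $\mu_r=\nu_r$. Since
$\mu_r\leq\kappa_{r-1}$ and $\nu_{r+1}\leq\rho_r$, equation \eqref{eq-bk} holds.

For $r\geq j+2$ it gives $\mu_r=\kappa_{r-1}$ and $\rho_r=\nu_{r+1}$. Since
$\mu_r\leq\nu_r$ and $\kappa_r\leq\rho_r$, equation \eqref{eq-bk} holds again.

For $r=j+1$ we have $\nu_{j+1}\leq\kappa_j$, as $\kappa_j=\rho_j$ when $j\geq1$, and
$\kappa_{j+1}=\mu_{j+2}\leq\nu_{j+2}$. So the right hand side of \eqref{eq-bk} is
$\nu_{j+1}+\nu_{j+2}$. Both sides are then equal to $H(j+1,j+2+\ell)-H(j,j+\ell)$.
\end{proof}

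\medskip\noindent
{\bf Question:} Suppose that each of $\alpha,\beta,\gamma$ has a repeated entry and that
(a) fails. When is $N\tau$ the type of an indecomposable embedding for some $N$?

\end{document}
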